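\documentclass{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Star-shaped rate independent droplet evolution]{A variational approach to star-shaped rate independent droplet evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
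We give a simpler proof of the main theorem of Feldman, Kim and Po\v{z}\'ar on droplet motion with contact angle hysteresis. For strongly star-shaped data the obstacle solution stays star-shaped, has a $C^{1,\beta}$ contact line, and is the limit of the minimizing movements scheme at a linear rate. We build the solution from single steps of the scheme and show that a step does not increase the dilation factor separating two states. Convergence follows by induction. Regularity is deduced in hodograph variables from the estimate for the linear Signorini problem, without any flatness theorem for the Bernoulli problem. We also reprove the characterization of the solution by its local laws, using only dilations of fixed profiles as barriers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Feldman, Kim and Po\v{z}\'ar \cite{FKP} on the quasi-static motion of a star-shaped droplet.

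A drop on a real surface is in equilibrium for a whole interval of contact angles, and its edge moves only when the angle reaches an end of that interval. In the model of \cite{FKP} the drop is the graph of a function $u(t)\ge0$ over a domain $U\subset\R^d$, $d\geq 2$, whose complement $K$ is compact. Along $\partial U$ it has a prescribed constant \emph{height} $F(t)$. We always extend a function to $K$ by its height, so that the wet set $\Omega(w):=\{w>0\}$ contains $K$. We assume that $F:[0,T]\to(0,\infty)$ is Lipschitz, and monotone on each interval of a partition
\[
0=t_0<t_1<\dots<t_n=T.
\]
Fix $\mu_+>0$ and $\mu_-\in(0,1)$, and put $q_\pm:=(1\pm\mu_\pm)^{1/2}$. Equilibrium is expressed by the \emph{local stability condition}
\begin{equation}\label{e.stable}
\Delta u=0\ \text{ in }\Omega(u)\cap U,\qquad q_-\le|\nabla u|\le q_+\ \text{ on }\partial\Omega(u).
\end{equation}
The outward normal velocity $V_n$ of the wet set obeys the \emph{dynamic slope condition}
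\begin{equation}\label{e.dynamic}
|\nabla u(t)|=q_\pm\quad\text{at points of $\partial\Omega(u(t))$ where }\pm V_n>0.
\end{equation}
Both are understood in the viscosity sense; see Definitions \ref{d.visc} and \ref{d.dynamic}. The first notion of evolution in \cite{FKP} moves the drop as little as \eqref{e.stable} allows.

\begin{definition}\label{d.obstacle}
A family $u(t)$, $t\in[0,T]$, of height $F(t)$ is an \emph{obstacle solution} if $u(0)$ solves \eqref{e.stable} and the following holds whenever $t_i\le s<t\le t_{i+1}$. If $F$ increases on $[s,t]$, then $u(t)$ is the least supersolution of \eqref{e.stable} of height $F(t)$ above $u(s)$. If $F$ decreases, then $u(t)$ is the greatest subsolution of height $F(t)$ below $u(s)$.
\end{definition}

The second notion, from \cite{FKPi}, is built on an energy and a dissipation distance,
\[
\mathcal J(w)=\int_U|\nabla w|^2+\one_{\{w>0\}},\qquad
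\Diss(v,w)=\mu_+|\Omega(w)\setminus\Omega(v)|+\mu_-|\Omega(v)\setminus\Omega(w)|.
\]

\begin{definition}\label{d.energy}
A measurable $u:[0,T]\to H^1(U)$ is an \emph{energy solution} if each $u(t)$ minimizes $\mathcal J+\Diss(u(t),\cdot)$ among functions of height $F(t)$, and
\begin{equation}\label{e.edi}
\mathcal J(u(b))+\Diss(u(a),u(b))\le\mathcal J(u(a))+\int_a^b2F'(t)P(t)\,dt\qquad\text{for }a\le b.
\end{equation}
Here $P(t)=\int_{\partial U}\partial_nu(t)\,dS=F(t)^{-1}\int_U|\nabla u(t)|^2$ is the pressure.
\end{definition}

The \emph{minimizing movements scheme} with step $\delta>0$ starts from $u^0_\delta=u(0)$ and takes
\begin{equation}\label{e.scheme}
u^k_\delta\in\operatorname{argmin}\big\{\mathcal J(w)+\Diss(u_\delta^{k-1},w):\ w\in H^1(U)\text{ of height }F(k\delta)\big\}.
\end{equation}
Set $u_\delta(t):=u^k_\delta$ and $F_\delta(t):=F(k\delta)$ for $k\delta\le t<(k+1)\delta$. A set is \emph{strongly star-shaped} if it is star-shaped about every point of some ball $B_\rho$ centered at the origin.

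\begin{theorem}[{\cite[Theorem 1.4]{FKP}}]\label{t.main}
Let $u_0$ be a solution of \eqref{e.stable} of height $F(0)$. Suppose that $K$ and $\Omega_0:=\Omega(u_0)$ are bounded and strongly star-shaped, and that $\partial\Omega_0$ is $C^{1,\alpha}$. Then there is a unique obstacle solution $u$ with $u(0)=u_0$, and it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is an energy solution, and it is the limit of the scheme \eqref{e.scheme}. More precisely, with $\lambda=\exp(\delta\|(\log F)'\|_\infty)$ and for all $t\in[0,T]$,
\begin{gather}
\lambda^{-1}u(t,\lambda x)\le u_\delta(t,x)\le\lambda u(t,x/\lambda),\label{e.rate1}\\
\|u_\delta(t)-u(t)\|_\infty\le C(\lambda-1).\label{e.rate2}
\end{gather}
For the given domain $U$, the constant $C$ depends only on $\mu_\pm$, $\min F$ and $\max F$.
\item The superlevel sets of $u(t)$ are strongly star-shaped, with the same ball $B_\rho$ as $K$ and $\Omega_0$.
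\item The maps $t\mapsto u(t)$ and $t\mapsto\partial\Omega(u(t))$ are Lipschitz for the uniform norm and the Hausdorff distance. If $0<\beta<\frac12$ and $\beta\le\alpha$, then, uniformly in $t$, $\partial\Omega(u(t))$ is $C^{1,\beta}$ and $u(t)$ is $C^{1,\beta}$ on $\overline{\Omega(u(t))}$ outside any fixed neighborhood of $K$. The estimate holds up to $\partial U$ when $\partial U$ is $C^{1,\beta}$.
\end{enumerate}
\end{theorem}

The same method shows that the two local laws determine the evolution.

\begin{theorem}[{\cite[Theorem 4.10 and Corollary 4.21]{FKP}}]\label{t.local}
In the setting of Theorem \ref{t.main}, $u$ is a viscosity solution of \eqref{e.stable} and \eqref{e.dynamic}. It is the only one that has bounded wet sets and whose two semicontinuous envelopes equal $u_0$ at $t=0$.
\end{theorem}

\begin{remark}
Three points are made explicit in these statements. First, \eqref{e.rate1} involves only $F$, while the fixed domain $U$ enters on passing to \eqref{e.rate2}. It enters the proof of \cite[Theorem 5.4]{FKP} at the same place, through the Lipschitz constant and the radius of the wet set. Second, regularity up to $\partial U$ needs a hypothesis on $\partial U$, which is taken to be $C^2$ in \cite[Lemma 4.16]{FKP}. Third, some restriction on the wet sets is needed in Theorem \ref{t.local}, since otherwise a solution could jump to the constant $F(t)$, which has no free boundary. We do not revisit the results of \cite{FKP} for more general data.
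\end{remark}

\subsection{Earlier work and outline of the proof}
The argument of \cite{FKP} starts from Perron's method. Regularity in space comes from three flatness theorems, due to Caffarelli \cite{Caf}, Chang-Lara and Savin \cite{ChS}, and Ferreri and Velichkov \cite{FV}. Continuity of $\nabla u$ in time then allows a comparison principle for \eqref{e.stable}--\eqref{e.dynamic}, proved with sup-convolutions of variable radius. This principle is applied to the scheme, whose viscosity properties and limiting energy inequality rest on \cite{FKPi}.

We use none of these results. Let $S(O,f)$ be the outcome of one step of the scheme from the wet set $O$ at height $f$. We \emph{define}
\begin{equation}\label{e.formula}
u(t):=S\big(\Omega(u(t_i)),F(t)\big)\qquad\text{for }t_i<t\le t_{i+1}.
\end{equation}
One comparison of a minimizer with a dilated minimizer (Lemma \ref{l.comparison}) gives uniqueness of the step, star-shapedness, Lipschitz continuity in time and the rate. The energy is convex in hodograph variables, and this yields regularity for advancing, receding and unconstrained free boundaries in one argument. Since $u(t)$ is then a classical solution, its dilations can be used directly as test functions. This identifies it with the obstacle solution and proves Theorem \ref{t.local}. Beyond textbook elliptic theory, we import only the basic estimates of Alt and Caffarelli \cite{AC} and the $C^{1,1/2}$ estimate for the linear Signorini problem \cite{AtC}, on which \cite{ChS} also relies. Both are stated in Appendix \ref{s.appendix}.

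The closest earlier work is that of Collins and Feldman \cite{CF}. Using minima and maxima of competitors, they showed in general geometry that minimizing movements solutions have the form \eqref{e.formula}, and they deduced regularity for $d\le4$ from \cite{ChS,FV}. That formula and the idea of Lemma \ref{l.between} are theirs. Comparison with dilations is classical for star-shaped Bernoulli problems \cite{Tep} and is used throughout \cite{FKP}. The idea of changing a barrier in time, so as to force a nonzero velocity at a contact point, also comes from \cite{FKP}. The function $u-x\cdot\nabla u$ is used in a related way in \cite{ESV}.

The hodograph transform goes back to \cite{KN}. In \cite{DSV} it turns a constrained Bernoulli problem, already known to be $C^{1,\alpha}$, into a nonlinear thin obstacle problem. Regularity for such problems is studied in \cite{Ura,DFS}, and the optimal exponent was recently obtained by Spadaro \cite{Spa} for $C^{1,1}$ obstacles. Our obstacles are only $C^{1,\beta}$, and we prove the estimate that we need. The proof combines a variant of Moser's Liouville argument \cite{Mos} with Campanato's method. For earlier uses of excess decay for the linear Signorini problem, see \cite{JP,Spa}.

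\subsection{Notations and conventions}
\begin{enumerate}[label=$\vartriangleright$]
\item We fix $\rho>0$ that works for both $K$ and $\Omega_0$. From now on \emph{star-shaped} means star-shaped about every point of $B_\rho$. A bounded star-shaped set has Lipschitz boundary. Every star-shaped $W$ satisfies $\lambda W+(\lambda'-\lambda)B_\rho\subset\lambda'W$, and hence
\begin{equation}\label{e.star}
\dist(\lambda W,\R^d\setminus\lambda'W)\ge\rho(\lambda'-\lambda)\qquad\text{for }0<\lambda<\lambda'.
\end{equation}
\item Heights $f$ lie in $[\min F,\max F]$. We write $L:=\|(\log F)'\|_\infty$ and $\Omega(t):=\Omega(u(t))$.
\item We write $y=(y',y_d)$. For a ball $B$ we put $B^+:=B\cap\{y_d>0\}$ and $B':=B\cap\{y_d=0\}$.
\item Positive constants $c$ and $C$ may change from line to line.
\end{enumerate}

\section{Comparison properties of a single minimizing step}\label{s.step}

In this section we study one step of \eqref{e.scheme} as a function of the previous wet set and the new height. For an open set $O$ let
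\[
E_O(w):=\int_{\R^d}|\nabla w|^2+Q_O\one_{\{w>0\}},\qquad Q_O:=q_-^2\one_O+q_+^2\one_{\R^d\setminus O}.
\]
The functionals $\mathcal J+\Diss(v,\cdot)$ and $E_{\Omega(v)}$ differ by a constant. A \emph{minimizer for $(O,f)$} is a minimizer of $E_O$ among $w\in H^1(\R^d)$ with $w=f$ on $K$. By Lemma \ref{l.AC}, minimizers exist, are continuous with values in $[0,f]$, and are harmonic in their wet set outside $K$. They also satisfy
\begin{equation}\label{e.linear-growth}
\Omega(u)\subset B_R,\qquad c\dist(x,\R^d\setminus\Omega(u))\le u(x)\le C\dist(x,\R^d\setminus\Omega(u)),
\end{equation}
where $R$, $c$ and $C$ depend only on $U$, $\mu_\pm$, $\min F$ and $\max F$.

\begin{lemma}\label{l.comparison}
For $j=1,2$ let $O_j$ be open and star-shaped, and let $u_j$ be a minimizer for $(O_j,f_j)$. Let $H(x)=z+\lambda(x-z)$ with $z\in B_\rho$ and $\lambda\ge1$. If $O_1\subset H(O_2)$ and $f_1\le\lambda f_2$, then
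\[
u_1\le\frac{f_1}{f_2}\,u_2\circ H^{-1}.
\]
\end{lemma}

\begin{proof}
The hypotheses persist when $\lambda$ increases, so by continuity we may assume $f_1<\lambda f_2$. By scaling, $v:=(f_1/f_2)\,u_2\circ H^{-1}$ minimizes
\[
\tilde E(w)=\int|\nabla w|^2+\tilde Q\one_{\{w>0\}},\qquad\tilde Q=\Big(\frac{f_1}{\lambda f_2}\Big)^2Q_{H(O_2)}<Q_{O_1},
\]
among functions equal to $f_1$ on $H(K)\supset K$. Thus $\min(u_1,v)$ competes with $u_1$, and $\max(u_1,v)$ competes with $v$. The Dirichlet terms cancel in the sum
\[
\big[E_{O_1}(\min(u_1,v))-E_{O_1}(u_1)\big]+\big[\tilde E(\max(u_1,v))-\tilde E(v)\big]=\int_{\Omega(u_1)\setminus\Omega(v)}(\tilde Q-Q_{O_1}).
\]
Both brackets are nonnegative and the integrand is negative. Hence $\Omega(u_1)\setminus\Omega(v)$ is a null set and both brackets vanish. So $\max(u_1,v)$ and $v$ are minimizers of $\tilde E$ with the same wet set up to a null set. They coincide, since otherwise their average would have less energy.
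\end{proof}

Take $O_1=O_2=O$ and $f_1=f_2=f$. The case $\lambda=1$ shows that the minimizer for $(O,f)$ is unique, and we call it $S(O,f)$. The case $\lambda>1$ shows that its superlevel sets are star-shaped. With $\lambda=1$ and $f_1\le f_2$ we also see that $S(O,f)$ increases with $f$.

We say that $(O_1,f_1)$ and $(O_2,f_2)$ are \emph{$\lambda$-close} if
\[
\lambda^{-1}O_2\subset O_1\subset\lambda O_2\quad\text{and}\quad\lambda^{-1}f_2\le f_1\le\lambda f_2.
\]

\begin{corollary}\label{c.close}
Let $(O_1,f_1)$ and $(O_2,f_2)$ be $\lambda$-close, with $O_j$ open and star-shaped, and let $u_j=S(O_j,f_j)$. Then
\[
\lambda^{-1}u_2(\lambda x)\le u_1(x)\le\lambda u_2(x/\lambda)\quad\text{and}\quad\|u_1-u_2\|_\infty\le C(\lambda-1).
\]
In particular $\lambda^{-1}\Omega(u_2)\subset\Omega(u_1)\subset\lambda\Omega(u_2)$, and the free boundaries are within Hausdorff distance $R(\lambda-1)$.
\end{corollary}

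\begin{proof}
The first claim is Lemma \ref{l.comparison} with $z=0$, used in both directions. If $x\notin\Omega(u_2)$ then $\lambda x\notin\Omega(u_1)$, so $u_1(x)\le CR(\lambda-1)$ by \eqref{e.linear-growth}. The function $u_1-(f_1/f_2)u_2$ is subharmonic in $\Omega(u_2)\setminus K$ and vanishes on $K$, so it is at most $CR(\lambda-1)$ everywhere. Thus $u_1-u_2\le(CR+\max F)(\lambda-1)$. The other bound is symmetric.
\end{proof}

A step gives the same result if it starts from any set between the old and the new wet set.

\begin{lemma}\label{l.between}
Let $u=S(O,f)$, and let $O'$ be open and star-shaped with $O\cap\Omega(u)\subset O'\subset O\cup\Omega(u)$. Then $u=S(O',f)$. In particular $u=S(\Omega(u),f)$.
\end{lemma}

\begin{proof}
The function $Q_{O'}-Q_O$ is nonpositive on $\Omega(u)$ and nonnegative elsewhere. So $u$ minimizes $E_{O'}-E_O$ as well as $E_O$, and hence their sum.
\end{proof}

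\section{Regularity of the free boundary}\label{s.regularity}

In this section we prove the following theorem. We first treat a nonlinear Signorini problem, and then reduce the theorem to it.

\begin{theorem}\label{t.regularity}
Let $O$ be open and star-shaped, $u=S(O,f)$, $\Omega=\Omega(u)$ and $0<\beta<\frac12$.
\begin{enumerate}[label=(\alph*)]
\item Near each point of $\partial\Omega\setminus\partial O$, the free boundary is $C^{1,\beta}$ and $u|_{\overline\Omega}$ is $C^{1,\beta}$. Moreover $|\nabla u|=q_-$ on $\partial\Omega\cap O$, and $|\nabla u|=q_+$ on $\partial\Omega\setminus\overline O$.
\item Suppose that $O$ is a bounded $C^{1,\beta}$ domain and $\Omega\subset O$ (resp.\ $\Omega\supset O$). Then this regularity holds near all of $\partial\Omega$, with bounds independent of $f$, and $|\nabla u|\ge q_-$ (resp.\ $|\nabla u|\le q_+$) on $\partial\Omega$.
\end{enumerate}
\end{theorem}

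\subsection{A nonlinear Signorini problem}
Let $\Xi\subset\R^d$ be compact and convex. Let $G$ be smooth near $\Xi$ with $D^2G>0$ on $\Xi$, and put $A=DG$. We consider Lipschitz functions $v$ on $B^+$ with $\nabla v\in\Xi$ a.e.\ that solve
\begin{equation}\label{e.VI}
v\ge\psi\ \text{ on }B',\qquad\int_{B^+}A(\nabla v)\cdot\nabla\phi\ge0\ \text{ for all admissible }\phi.
\end{equation}
Here $\phi$ is \emph{admissible} if it is Lipschitz, has compact support in $B$, and satisfies $v+\phi\ge\psi$ on $B'$. By density the inequality extends to $\phi\in H^1_0(B)$ with the same constraint.

\begin{proposition}\label{p.signorini}
Let $0<\beta<\frac12$. If $v$ solves \eqref{e.VI} in $B_1$ and $\|\nabla\psi\|_{C^\beta(B_1')}\le M$, then $\|\nabla v\|_{C^\beta(B^+_{1/2})}\le C(G,\Xi,\beta,M)$.
\end{proposition}

We begin by classifying blow-up limits.

\begin{lemma}\label{l.liouville}
Let $v$ be Lipschitz with $\nabla v\in\Xi$ a.e. Suppose that $v$ solves \eqref{e.VI} on the whole half-space with $\psi$ affine or $\psi\equiv-\infty$, or that $\dive A(\nabla v)=0$ in $\R^d$. Then $v$ is affine.
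\end{lemma}

\begin{proof}
We treat the half-space. The proof in $\R^d$ is the same without the reflection. After subtracting a linear function and translating $G$ and $\Xi$, we may assume that $\psi$ is constant. For $e\perp e_d$ the translate $\tilde v=v(\cdot+e)$ is then a solution as well, and
\[
A(\nabla\tilde v)-A(\nabla v)=a\nabla(\tilde v-v),\qquad a:=\int_0^1D^2G\big(s\nabla\tilde v+(1-s)\nabla v\big)\,ds.
\]
The matrix $a$ is uniformly elliptic, and $w:=(\tilde v-v)_+$ is bounded. For a cutoff $0\le\eta\le1$ let $\phi=\eta\min(w,\ep)$. Then $\phi$ is admissible for $v$ and $-\phi$ is admissible for $\tilde v$. Adding the two inequalities gives $\int a\nabla w\cdot\nabla\phi\le0$, and hence $\int\min(w,\ep)\,a\nabla w\cdot\nabla\eta\le0$. We divide by $\ep$ and let $\ep\to0$ to get
\[
\int_{\{y_d>0\}}a\nabla w\cdot\nabla\eta\le0.
\]
So the even reflection of $w$ is a subsolution of a uniformly elliptic equation in $\R^d$.

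Let $m=\sup w$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
\fint_{B_r}(m-w)\le C\inf_{B_{r/2}}(m-w)\to0\qquad\text{as }r\to\infty.
\]
Thus $\{\tilde v>v\}$ is empty or has density one at infinity. The same holds for $\{\tilde v<v\}$, so one of the two sets is empty. Since $e$ can be scaled, each horizontal derivative $\partial_ev$ has a fixed sign. It therefore vanishes when $e$ lies in the kernel of the linear form $e\mapsto\int\exp(-|y|)\,\partial_ev\,dy$. This kernel has dimension at least $d-2$, so after a rotation $v=v(y_1,y_d)$.

Now $w$ and $a$ depend on two variables, and $w$ is a bounded subsolution in the plane. The inequality $\int\eta^2|\nabla w|^2\le C\int w^2|\nabla\eta|^2$, with logarithmic cutoffs $\eta$, shows that $w$ is constant. The same is true of $(v-\tilde v)_+$. Hence $v(\cdot+e)-v$ is constant for every $e\perp e_d$, that is, $v=p'\cdot y'+g(y_d)$. The equation says that $A(p',g')\cdot e_d$ is constant, and so $g'$ is constant by strict convexity.
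\end{proof}

For $y_d\ge0$ we define the excess
\[
\Theta(y,r):=\inf_{p\in\R^d}\Big(\fint_{B_r^+(y)}|\nabla v-p|^2\Big)^{1/2}.
\]

\begin{proof}[Proof of Proposition \ref{p.signorini}]
\emph{Step 1. The excess tends to zero as $r\to0$, uniformly in $|y|\le\frac34$, $v$ and $\psi$.} Suppose that it stays bounded below along a sequence of solutions, points $y_k$ and radii $r_k\to0$. We may assume that either $(y_k)_d/r_k\to\infty$ or, after enlarging the balls by a bounded factor, $(y_k)_d=0$. Let $v_k$ be the rescalings $(v(y_k+r_k\,\cdot)-v(y_k))/r_k$. Along a subsequence, $v_k\to v_\infty$ locally uniformly and $\nabla v_k\to\nabla v_\infty\in\Xi$ weakly. In the first case the obstacle leaves every compact set. In the second case the rescaled obstacles converge locally uniformly to an affine function or to $-\infty$.

Let $\phi$ be admissible for $v_\infty$, and let $0\le\eta\le1$ be a cutoff equal to $1$ on its support. For suitable $\ep_k\to0$, the function $\eta(v_\infty+\phi+\ep_k-v_k)$ is admissible for $v_k$. The choice $\phi=0$ and weak convergence give
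\[
c\int\eta|\nabla(v_k-v_\infty)|^2\le\int\eta\big(A(\nabla v_k)-A(\nabla v_\infty)\big)\cdot\nabla(v_k-v_\infty)\le o(1).
\]
So the gradients converge in $L^2_{\rm loc}$. Taking a general $\phi$ now shows that $v_\infty$ is a solution. It is affine by Lemma \ref{l.liouville}, and this contradicts the lower bound on the excess.

\emph{Step 2. Comparison with the linear problem.} Let $D=B^+_s(y)\subset B_{7/8}^+$, and write $\|g\|=(\fint_D|g|^2)^{1/2}$. Put
\[
p=\fint_D\nabla v\in\Xi,\qquad A_0(\xi)=A(p)+D^2G(p)(\xi-p).
\]
Let $\ell$ be the tangent plane of $\psi$ at $y'$, and let $\zeta=\psi-\ell$, extended as a constant in the last variable. Then $|\nabla\zeta|\le Cs^\beta$ in $D$. Let $h\in H^1(D)$ solve \eqref{e.VI} in $B_s(y)$ with $A_0$ and $\ell$ in place of $A$ and $\psi$, and with $h=v-\zeta$ on the curved part of $\partial D$. It exists as the minimizer of a coercive quadratic functional on a closed convex set.

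We may test the inequality for $v$ with $\phi=h-v+\zeta$, and the one for $h$ with $-\phi$. This gives $\int_D(A_0(\nabla h)-A(\nabla v))\cdot\nabla\phi\le0$, or
\[
\int_DD^2G(p)\nabla\phi\cdot\nabla\phi\le\int_D\big(A(\nabla v)-A_0(\nabla v)+D^2G(p)\nabla\zeta\big)\cdot\nabla\phi.
\]
Since $|A(\xi)-A_0(\xi)|\le C|\xi-p|^2$ on $\Xi$, it follows that
\[
\|\nabla h-\nabla v\|\le C\Big(\fint_D|\nabla v-p|^4\Big)^{1/2}+Cs^\beta.
\]
By Lemma \ref{l.linear}, the oscillation of $\nabla h$ on $B^+_{\theta s}(y)$ is at most $C\theta^{1/2}\|\nabla h-p\|$ for small $\theta$. Therefore
\begin{equation}\label{e.decay}
\Theta(y,\theta s)\le C\theta^{1/2}\Theta(y,s)+C\theta^{-d/2}\Big[\Big(\fint_D|\nabla v-p|^4\Big)^{1/2}+s^\beta\Big].
\end{equation}

\emph{Step 3. Iteration.} Fix $y_0\in\overline{B^+_{1/2}}$, and for small $r$ let
\[
\omega(r):=\sup\{\Theta(y,s):\ y_d\ge0,\ |y-y_0|\le r,\ s\le r\}.
\]
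For such $y$ and $s$, the set $D$ lies in a cube of side $2s$ contained in the half-space. On each of its subcubes the mean oscillation of $\nabla v$ is at most $C\omega(\kappa r)$, where $\kappa=1+2\sqrt d$. The John--Nirenberg inequality \cite{JN} then gives $\fint_D|\nabla v-p|^4\le C\omega(\kappa r)^4$. We insert this in \eqref{e.decay}, take the supremum, and rename $\kappa r$ as $r$. For all small $\tau$ we obtain
\[
\omega(\tau r)\le\big(C\tau^{1/2}+C\tau^{-d/2}\omega(r)\big)\,\omega(r)+C\tau^{-d/2}r^\beta.
\]
Choose $\tau$ so that $C\tau^{1/2}\le\frac14\tau^\beta$. By Step 1, choose $r_0$ so that $C\tau^{-d/2}\omega(r_0)\le\frac14\tau^\beta$. Then $\omega(\tau r)\le\frac12\tau^\beta\omega(r)+Cr^\beta$ for $r\le r_0$, and iteration gives $\omega(r)\le Cr^\beta$. Thus $\Theta(y_0,r)\le Cr^\beta$, and Campanato's characterization of H\"older spaces \cite[Chapter 2]{Giu} finishes the proof.
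\end{proof}

\subsection{The hodograph transform}
Star-shapedness makes the hodograph transform bi-Lipschitz before any smoothness of the free boundary is known. The constants now depend on $\rho$ as well.

\begin{proof}[Proof of Theorem \ref{t.regularity}]
\emph{Step 1. Transversality.} For $1<\lambda<2$ the function $\lambda u(x)-u(\lambda x)$ is harmonic in $\lambda^{-1}\Omega\setminus K$. It is at least $(\lambda-1)f$ on $K$. By \eqref{e.star} and \eqref{e.linear-growth} it is at least $c(\lambda-1)$ on $\lambda^{-1}\partial\Omega$. We apply the maximum principle, divide by $\lambda-1$ and let $\lambda\downarrow1$ to get
\[
u-x\cdot\nabla u\ge c\qquad\text{in }\Omega\setminus K.
\]
Fix $x_0\in\partial\Omega$ and rotate so that $x_0=-|x_0|e_d$. By Lemma \ref{l.AC}, $|\nabla u|\le C$ near $x_0$, so the left side equals $|x_0|\partial_du+O(|x-x_0|)$. Hence
\begin{equation}\label{e.transversal}
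\partial_du\ge c\quad\text{and}\quad|\nabla u|\le C\qquad\text{in }\Omega\cap B_c(x_0).
\end{equation}

\emph{Step 2. Change of variables.} In the half-cylinder $\{|x'|<\rho/2,\ x_d<0\}$, a bounded open star-shaped set is the region above a graph, whose Lipschitz constant is controlled by $\rho$ and the diameter. This applies to $\Omega$. In case (b) it also gives $O=\{x_d>\psi(x')\}$ there, and the $C^{1,\beta}$ norm of $\psi$ is bounded independently of $x_0$.

By \eqref{e.transversal}, the map $x\mapsto(x',u(x))$ on $\overline\Omega$ has a local inverse $y\mapsto(y',v(y))$, defined on $\overline{B_r^+}$ for a uniform $r>0$. The free boundary is the graph of $v(\cdot,0)$, and
\begin{equation}\label{e.hodograph}
\nabla u=\frac{(-\nabla'v,1)}{\partial_dv},\qquad dx=\partial_dv\,dy.
\end{equation}
So $\nabla v$ lies in a fixed compact convex set $\Xi\subset\{\xi_d>0\}$. For a constant $q$,
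\[
(|\nabla u|^2+q^2)\,dx=G(\nabla v)\,dy,\qquad G(\xi):=\frac{1+|\xi'|^2}{\xi_d}+q^2\xi_d.
\]
This integrand is uniformly convex on $\Xi$, because
\[
D^2G(\xi)e\cdot e=\frac2{\xi_d}\Big|e'-\frac{e_d}{\xi_d}\xi'\Big|^2+\frac{2e_d^2}{\xi_d^3}\qquad\text{for }e=(e',e_d)\in\R^d.
\]

Let $\phi$ be Lipschitz with compact support in $B_r$. For small $\ep>0$, the function $v+\ep\phi$ is the transform of a competitor that differs from $u$ only near $x_0$. Suppose that $Q_O=q^2$ a.e.\ between the two free boundaries for all small $\ep$. Then the change in $E_O$ is $\int G(\nabla v+\ep\nabla\phi)-G(\nabla v)$, and minimality gives
\begin{equation}\label{e.first-variation}
\int_{B_r^+}DG(\nabla v)\cdot\nabla\phi\ge0.
\end{equation}
The supposition holds in three cases.
\begin{itemize}
\item If $x_0\notin\partial O$, it holds for all $\phi$ with $q^2=Q_O(x_0)$, after reducing $r$.
\item If $\Omega\subset O$, it holds with $q=q_-$ whenever $v+\phi\ge\psi$ on $B_r'$. Here $v\ge\psi$ on $B_r'$.
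\item If $\Omega\supset O$, it holds with $q=q_+$ whenever $v+\phi\le\psi$ on $B_r'$. Here $v\le\psi$ on $B_r'$.
\end{itemize}

\emph{Step 3. Conclusion.} Each case is an instance of \eqref{e.VI}. In the first we take a constant obstacle below $\min v$, and in the third we pass to $-v$, $-\psi$ and $G(-\,\cdot)$. After rescaling, Proposition \ref{p.signorini} bounds $v$ in $C^{1,\beta}(\overline{B^+_{r/2}})$. By \eqref{e.hodograph} this is the stated regularity of $\partial\Omega$ and $u$. Finally $\partial_{\xi_d}G(\nabla v)=q^2-|\nabla u|^2$, so integration by parts turns \eqref{e.first-variation} into
\[
\int_{B_r'}(|\nabla u|^2-q^2)\,\phi\,dy'\ge0.
\]
The three cases allow every $\phi$, every $\phi\ge0$ and every $\phi\le0$, respectively. This gives the slope conditions.
\end{proof}

\section{Obstacle solutions and the minimizing movements scheme}\label{s.main}

In this section we identify $S(O,f)$ with the extremal solutions of Definition \ref{d.obstacle} and prove Theorem \ref{t.main}.

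\subsection{Comparison with viscosity solutions}
We use the definitions of \cite[Section 4.1]{FKP}. For $w\ge0$ and $x_0\in\partial\Omega(w)$ let
\begin{align*}
D_+w(x_0)&=\{p:\ w(x)\le p\cdot(x-x_0)+o(|x-x_0|)\text{ in }\overline{\Omega(w)}\},\\
D_-w(x_0)&=\{p:\ w(x)\ge p\cdot(x-x_0)-o(|x-x_0|)\}.
\end{align*}

\begin{definition}\label{d.visc}
A continuous $w\ge0$ is a \emph{subsolution} of \eqref{e.stable} if it is subharmonic in $\Omega(w)\cap U$ and $|p|\ge q_-$ for all $x_0\in\partial\Omega(w)$ and $p\in D_+w(x_0)$. It is a \emph{supersolution} if it is superharmonic there and $|p|\le q_+$ for all $x_0\in\partial\Omega(w)$ and $p\in D_-w(x_0)$. A \emph{solution} is both.
\end{definition}

Suppose that $\partial\Omega(v)$ and $v|_{\overline{\Omega(v)}}$ are $C^1$ near $x_0\in\partial\Omega(v)$, with $\nabla v(x_0)\ne0$. Then $D_+v(x_0)$ and $D_-v(x_0)$ consist of the vectors $s\nabla v(x_0)$ with $s\ge1$ and $0\le s\le1$, respectively. So classical solutions are viscosity solutions. If moreover $x_0\in\partial\Omega(w)$ and $w\le v$ (resp.\ $w\ge v$) near $x_0$, then $\nabla v(x_0)$ belongs to $D_+w(x_0)$ (resp.\ $D_-w(x_0)$).

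We will use the maximum principle in the following form. Let $w_1$ and $w_2$ have heights $f_1$ and $f_2$, and be respectively subharmonic and superharmonic in their wet sets outside $K$. If $\Omega(w_1)$ is bounded and $\lambda\ge1$, then
\begin{equation}\label{e.max}
\Omega(w_1)\subset\lambda\Omega(w_2)\quad\Longrightarrow\quad w_1\le\frac{f_1}{f_2}\,w_2(\cdot/\lambda).
\end{equation}
Indeed $w_1\le f_1$, and we compare the two sides in $\Omega(w_1)\setminus\lambda K$. Note also that the set of $\lambda>0$ for which this inclusion holds is closed in $(0,\infty)$, because $\Omega(w_1)$ is open.

\begin{lemma}\label{l.sliding}
Let $O$ be open and star-shaped, let $u=S(O,f)$, and let $w$ have height $f$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ is a supersolution and $\Omega(w)\supset O$, then $w\ge u$.
\item If $w$ is a subsolution and $\Omega(w)$ is a bounded subset of $O$, then $w\le u$.
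\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda\in(0,1]$ be the largest number with $\lambda\Omega(u)\subset\Omega(w)$. Then $u(\cdot/\lambda)\le w$ by \eqref{e.max}. If $\lambda<1$, there is a point $x_0\in\lambda\partial\Omega(u)\cap\partial\Omega(w)$. Since $x_0\notin O$, \eqref{e.star} gives $x_0/\lambda\notin\overline O$. By Theorem \ref{t.regularity}(a), $D_-w(x_0)$ contains a vector of length $q_+/\lambda>q_+$, a contradiction.

(b) Let $\lambda\ge1$ be the least number with $\Omega(w)\subset\lambda\Omega(u)$. Then $w\le u(\cdot/\lambda)$. If $\lambda>1$, there is a point $x_0\in\lambda\partial\Omega(u)\cap\partial\Omega(w)$. Since $x_0\in\overline O$, we have $x_0/\lambda\in O$. So $D_+w(x_0)$ contains a vector of length $q_-/\lambda<q_-$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
\emph{Step 1. Construction and part (ii).} The two parts of Lemma \ref{l.sliding} give $u_0=S(\Omega_0,F(0))$. Put $u(0)=u_0$ and define $u$ inductively by \eqref{e.formula}. By Section \ref{s.step}, the superlevel sets of each $u(t)$ are star-shaped.

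By Lemma \ref{l.between}, the formula \eqref{e.formula} also holds at $t=t_i$. Since $S$ increases with $f$, the family $u$ is monotone on $[t_i,t_{i+1}]$ in the same direction as $F$. For $t_i\le s\le t\le t_{i+1}$ the set $\Omega(s)$ therefore lies between $\Omega(t_i)$ and $\Omega(t)$, and Lemma \ref{l.between} gives
\begin{equation}\label{e.semigroup}
u(t)=S(\Omega(s),F(t))\qquad\text{for }t_i\le s\le t\le t_{i+1}.
\end{equation}

\emph{Step 2. Part (iii).} For $s,t\in[t_i,t_{i+1}]$ the pairs $(\Omega(t_i),F(s))$ and $(\Omega(t_i),F(t))$ are $e^{L|t-s|}$-close. So Corollary \ref{c.close} gives both Lipschitz bounds in time, and also
\begin{equation}\label{e.time}
\Omega(s)\subset e^{L|t-s|}\,\Omega(t).
\end{equation}
If $\Omega(t_i)$ is $C^{1,\beta}$, then Theorem \ref{t.regularity}(b) gives uniform $C^{1,\beta}$ bounds near the free boundary for $t\in[t_i,t_{i+1}]$. Induction on $i$ covers $[0,T]$. Away from the free boundary we use interior estimates for harmonic functions, and Schauder estimates at $\partial U$ when it is $C^{1,\beta}$.

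\emph{Step 3. The family $u$ is the obstacle solution.} By \eqref{e.semigroup} with $s=t$, both cases of Theorem \ref{t.regularity}(b) apply with $O=\Omega(t)$. Hence $u(t)$ is a classical solution of \eqref{e.stable}. By \eqref{e.semigroup} and Lemma \ref{l.sliding}, it lies below every supersolution of height $F(t)$ that is above $u(s)$, and above every subsolution of that height that is below $u(s)$. Together with monotonicity this verifies Definition \ref{d.obstacle}. Uniqueness is immediate from that definition.

\emph{Step 4. Convergence of the scheme.} By induction on $k$, the minimizer in \eqref{e.scheme} is unique and equals $S(\Omega(u_\delta^{k-1}),F(k\delta))$. Given $t$, let $0=s_0<\dots<s_m=t$ be a partition that contains all the points $t_i$ and $k\delta$ of $[0,t]$. Then
\[
u(s_j)=S\big(\Omega(u(s_{j-1})),F(s_j)\big),\qquad u_\delta(s_j)=S\big(\Omega(u_\delta(s_{j-1})),F_\delta(s_j)\big).
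\]
The first identity is \eqref{e.semigroup}. The second is the scheme if $s_j$ is a multiple of $\delta$, and is the last statement of Lemma \ref{l.between} otherwise. Both recursions start at $u_0$, and $\lambda^{-1}F\le F_\delta\le\lambda F$ with $\lambda=e^{L\delta}$. By Corollary \ref{c.close} and induction on $j$, the arguments of $S$ are $\lambda$-close for every $j$. The same corollary at $j=m$ gives \eqref{e.rate1} and \eqref{e.rate2}.

\emph{Step 5. The family $u$ is an energy solution.} The minimality in Definition \ref{d.energy} is \eqref{e.semigroup} with $s=t$. Let $\gamma(t)=F(t)^{-2}\int|\nabla u(t)|^2=P(t)/F(t)$. If $\Omega(s)\subset\Omega(t)$, then comparing $u(t)$ with $\frac{F(t)}{F(s)}u(s)$ in $E_{\Omega(t)}$ gives $\gamma(t)\le\gamma(s)$. So $\gamma$ is monotone on each $[t_i,t_{i+1}]$. In particular $u$ is bounded in $H^1$. Being continuous in $L^2$, it is weakly continuous in $H^1$, and hence measurable.

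For $t_i\le s\le t\le t_{i+1}$, the same competitor in \eqref{e.semigroup} gives
\[
\mathcal J(u(t))+\Diss(u(s),u(t))\le\mathcal J(u(s))+\gamma(s)\big(F(t)^2-F(s)^2\big).
\]
We sum this over partitions of $[a,b]$ that contain the points $t_i\in[a,b]$, and use the triangle inequality for $\Diss$. As the mesh tends to zero, the sums of the last term converge to $\int_a^b\gamma\,d(F^2)=\int_a^b2F'P\,dt$. This proves \eqref{e.edi} and completes part (i).
\end{proof}

\section{Local laws: weak solutions and uniqueness}\label{s.local}

In this section we prove Theorem \ref{t.local}. The main point is that a solution of the local laws cannot cross a fixed stable profile unless its height crosses the height of that profile. Let $w^*$ and $w_*$ denote the upper and lower semicontinuous envelopes of $w$ in $(t,x)$.

\begin{definition}\label{d.dynamic}
Let $w(t)$, $t\in[0,T]$, be solutions of \eqref{e.stable} of height $F(t)$. We call $w$ a \emph{viscosity solution of \eqref{e.stable} and \eqref{e.dynamic}} if the following hold for all $s\in(0,T]$ and $x_0\in U$.
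\begin{enumerate}[label=(\alph*)]
\item Suppose that $x_0\in\partial\Omega(w^*(s))$ and that, for some $c>0$ and all $t<s$ near $s$, the ball $\overline B_{c(s-t)}(x_0)$ is disjoint from $\Omega(w^*(t))$. Then $|p|\ge q_+$ for all $p\in D_+w^*(s,x_0)$.
\item Suppose that $x_0\in\partial\Omega(w_*(s))$ and that, for some $c>0$ and all $t<s$ near $s$, the ball $\overline B_{c(s-t)}(x_0)$ is contained in $\Omega(w_*(t))$. Then $|p|\le q_-$ for all $p\in D_-w_*(s,x_0)$.
\end{enumerate}
\end{definition}

In \cite[Definition 4.3]{FKP} the lower slope bound of \eqref{e.stable} is also imposed on $w^*$. We do not need this for uniqueness, and $u$ satisfies it because $u^*=u$.

\begin{lemma}\label{l.pinning}
Let $w$ be a viscosity solution with bounded wet sets. Fix $\tau\in[0,T]$, $\sigma\ge1$ and $[a,b]\subset[0,T]$, and let $V=\Omega(u(\tau))$.
\begin{enumerate}[label=(\alph*)]
\item If $F\le\sigma F(\tau)$ on $[a,b]$ and $\Omega(w^*(a))\subset\sigma\overline V$, then $\Omega(w^*(b))\subset\sigma\overline V$.
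\item If $F\ge\sigma^{-1}F(\tau)$ on $[a,b]$ and $\Omega(w_*(a))\supset\sigma^{-1}V$, then $\Omega(w_*(b))\supset\sigma^{-1}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=u(\tau)$ and $f=F(\tau)$. Lemma \ref{l.sliding} gives $S(B_\rho,F(t))\le w(t)\le S(\R^d,F(t))$. By Lemma \ref{l.AC}, $w$ is therefore bounded below by a positive constant near $K$ and vanishes outside $B_R$.

(a) Let $\Lambda(t)$ be the least $\lambda$ with $\Omega(w^*(t))\subset\lambda\overline V$. We first show that $\Lambda$ is upper semicontinuous. Let $\Lambda(s)<\lambda_1<\lambda_2$ and $\eta=\lambda_2q_-/(2q_+)$. On the compact set $\lambda_1\partial V$ we have $w^*(s)=0$ and $v(\cdot/\lambda_2)>0$. Hence $w(t)\le\eta v(\cdot/\lambda_2)$ there for all $t$ near $s$. For such $t$, let $\lambda\ge\lambda_2$ be the least number with $\Omega(w(t))\subset\lambda V$. The function $v$ is superharmonic in $V$ and radially nonincreasing, and $w(t)$ is subharmonic outside $K\subset\lambda_1V$. So $w(t)\le\eta v(\cdot/\lambda)$ outside $\lambda_1V$. If $\lambda>\lambda_2$, the two free boundaries touch at a point where the barrier has slope at most $\eta q_+/\lambda<q_-$, which is impossible. Thus $\Omega(w(t))\subset\lambda_2V$ for all $t$ near $s$, and semicontinuity follows. When $\Lambda(s)\ge1$, this inclusion and \eqref{e.max} also give, as $\lambda_2\downarrow\Lambda(s)$,
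\begin{equation}\label{e.upper}
w^*(s)\le\frac{F(s)}f\,v(\cdot/\Lambda(s)).
\end{equation}

Suppose that $\Lambda(b)>\sigma$, and choose $\ep>0$ with $\Lambda(b)-\ep(b-a)>\sigma$. Let $s$ maximize $\Lambda(t)-\ep(t-a)$ on $[a,b]$. Then $s>a$, $\Lambda(s)>\sigma$, and
\[
\Lambda(t)\le\Lambda(s)-\ep(s-t)\qquad\text{for }a\le t<s.
\]
By the minimality of $\Lambda(s)$ there is a point $x_0\in\Lambda(s)\partial V\cap\partial\Omega(w^*(s))$. By \eqref{e.star} its distance from $\Omega(w^*(t))$ is at least $\rho\ep(s-t)$, so Definition \ref{d.dynamic}(a) applies. But by \eqref{e.upper}, $D_+w^*(s,x_0)$ contains a vector of length at most $\sigma q_+/\Lambda(s)<q_+$. This is a contradiction.

(b) Let $\lambda(t)$ be the largest $\lambda$ with $\lambda V\subset\Omega(w_*(t))$. It is lower semicontinuous, because $\{w_*>0\}$ is open in $[0,T]\times\R^d$. Suppose that $\lambda(b)<\sigma^{-1}$. For small $\ep>0$ let $s$ minimize $\lambda(t)+\ep(t-a)$ on $[a,b]$. Then $s>a$, $\lambda(s)<\sigma^{-1}$, and $\lambda(t)\ge\lambda(s)+\ep(s-t)$ for $a\le t<s$. There is a point $x_0\in\lambda(s)\partial V\cap\partial\Omega(w_*(s))$, and it lies in $U$ since $w_*>0$ near $K$. By \eqref{e.star}, Definition \ref{d.dynamic}(b) applies at $x_0$.

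For $\lambda'<\lambda(s)$ we have $\lambda'V\subset\Omega(w(t))$ for all $t$ near $s$. Using \eqref{e.max} and letting $\lambda'\uparrow\lambda(s)$, we get $w_*(s)\ge(F(s)/f)\,v(\cdot/\lambda(s))$. So $D_-w_*(s,x_0)$ contains a vector of length at least $q_-/(\sigma\lambda(s))>q_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.local}]
The family $u$ is continuous in $(t,x)$, and each $u(t)$ solves \eqref{e.stable} classically. At a point $(s,x_0)$ as in Definition \ref{d.dynamic}(a), we have $x_0\notin\overline{\Omega(t)}$ for $t<s$ near $s$. Then $|\nabla u(s,x_0)|=q_+$ by \eqref{e.semigroup} and Theorem \ref{t.regularity}(a). At a point as in (b) we have $x_0\in\Omega(t)$, and the slope is $q_-$. So $u$ is a viscosity solution.

Let $w$ be another one as in the statement. We argue by induction on $i$, with the hypothesis
\begin{equation}\label{e.induction}
\Omega(t_i)\subset\Omega(w_*(t_i)),\qquad\Omega(w^*(t_i))\subset\overline{\Omega(t_i)}.
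\end{equation}
It holds for $i=0$. Fix $t\in[t_i,t_{i+1}]$ and apply Lemma \ref{l.pinning} on $[t_i,t]$ with $\sigma=1$.
\begin{itemize}
\item If $F$ increases, part (b) with $\tau=t_i$ and part (a) with $\tau=t$ give $\Omega(t_i)\subset\Omega(w(t))\subset\Omega(t)$. Here we may drop the closure because $\Omega(w(t))$ is open. The first inclusion gives $w(t)\ge u(t)$ by Lemma \ref{l.sliding}(a), and the second gives $w(t)\le u(t)$ by \eqref{e.max}.
\item If $F$ decreases, part (b) with $\tau=t$ and part (a) with $\tau=t_i$ give $\Omega(t)\subset\Omega(w(t))\subset\Omega(t_i)$. Then $w(t)\ge u(t)$ by \eqref{e.max}, and $w(t)\le u(t)$ by Lemma \ref{l.sliding}(b).
\end{itemize}
So $w=u$ on $[t_i,t_{i+1}]$, and hence $w^*(a)=w_*(a)=u(a)$ for $t_i<a<t_{i+1}$. By \eqref{e.time}, both parts of Lemma \ref{l.pinning} apply on $[a,t_{i+1}]$ with $\tau=t_{i+1}$ and $\sigma=e^{L(t_{i+1}-a)}$. Letting $a\uparrow t_{i+1}$ gives \eqref{e.induction} for $i+1$.
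\end{proof}

\appendix

\section{Technical results}\label{s.appendix}

\subsection{Lipschitz and non-degeneracy estimates}
We state the classical facts about minimizers that were used above. They require only that the weight be measurable with $q_-^2\le Q_O\le q_+^2$.

\begin{lemma}\label{l.AC}
A minimizer for $(O,f)$ exists. Every minimizer $u$ has the following properties, with constants that depend only on $U$, $\mu_\pm$, $\min F$ and $\max F$.
\begin{enumerate}[label=(\roman*)]
\item It takes values in $[0,f]$, is subharmonic in $U$, and is harmonic in $\Omega(u)\cap U$.
\item If $B_r(x)\subset U$ and $u(x)>0$, then $|\nabla u(x)|\le C(1+r^{-1})$ and $\sup_{B_{r/2}(x)}u\ge cr$.
\item It is uniformly H\"older continuous on $\R^d$. In particular $u\ge f/2$ within a fixed distance $r_1$ of $K$.
\item It satisfies \eqref{e.linear-growth}.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence, (i) and (ii) are in \cite[Sections 1--3]{AC}. The function $u$ is a quasi-minimum of $\int(|\nabla w|^2+1)$ with constant data on the Lipschitz boundary $\partial U$, so (iii) is De Giorgi's estimate up to the boundary \cite[Chapter 7]{Giu}.

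For (iv), the lower bound in (ii) and $u\le f$ show that $\Omega(u)$ stays within a bounded distance of $K$. Let $x\in\Omega(u)$ be at distance $s$ from $\partial\Omega(u)$. If $s\le r_1/2$, the gradient bound gives $u(x)\le Cs$. Otherwise this follows from $u\le f$. If $\dist(x,K)\le r_1$, then $u(x)\ge f/2\ge cs$. Otherwise $u(x)\ge cs$ follows from (ii) and Harnack's inequality in $B_{\min(s,r_1)}(x)$.
\end{proof}

\subsection{The linear Signorini problem}
Let $h\in H^1(B_1^+)$ solve \eqref{e.VI} with $A(\xi)=\xi$ and $\psi=0$. The theorem of Athanasopoulos and Caffarelli \cite{AtC}, see also \cite[Chapter 9]{PSU}, states that
\begin{equation}\label{e.AtC}
\|h\|_{C^{1,1/2}(\overline{B^+_{1/2}})}\le C(d)\|h\|_{L^2(B_1^+)}.
\end{equation}
We need a version in which any constant can be subtracted from the gradient.

\begin{lemma}\label{l.linear}
Let $y_d\ge0$. Suppose that $h\in H^1(B_r^+(y))$ solves \eqref{e.VI} with an affine obstacle and the field $A_0(\xi)=a\xi+b$, where $a$ is symmetric and positive definite. Then for all $p\in\R^d$ and $0<\theta\le\theta_0$,
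\[
\osc_{B^+_{\theta r}(y)}\nabla h\le C\theta^{1/2}\Big(\fint_{B_r^+(y)}|\nabla h-p|^2\Big)^{1/2}.
\]
The constants $C$ and $\theta_0$ depend only on $d$ and the ellipticity of $a$.
\end{lemma}

\begin{proof}
Subtract from $h$ the affine function $m$ that equals the obstacle on $\{y_d=0\}$ and satisfies $A_0(\nabla m)\cdot e_d=0$. After a linear change of variables that preserves the half-space, we may then assume that $A_0(\xi)=\xi$ and that the obstacle is zero. If $y_d\ge r/32$, the claim is an interior estimate for harmonic functions. Otherwise we rescale $B^+_{r/2}(y',0)$ to $B_1^+$, and it suffices to show that
\begin{equation}\label{e.goal}
[\nabla h]_{C^{1/2}(B^+_{1/8})}\le C\|\nabla h-p\|_{L^2(B_1^+)}.
\end{equation}

We use the following remark, in which $D$ is $B_1^+$ or $B^+_{1/4}$ and the norms are those of $L^2(D)$. Suppose that $|g(x)|\le C\|g\|\,|x-z|^{1/2}$ on a half-ball $B^+_{1/8}(z)\subset D$. Then
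\begin{equation}\label{e.absorb}
\|g\|\le C\|g-p\|\qquad\text{for every constant }p.
\end{equation}
Indeed, averaging over $B_s^+(z)$ gives $|p|\le Cs^{1/2}\|g\|+Cs^{-d/2}\|g-p\|$. We insert this in $\|g\|\le\|g-p\|+C|p|$ and fix $s$ small.

Suppose first that the contact set $\{h=0\}\cap B'_{1/4}$ has a relative boundary point $z\in B'_{1/4}$. Then $h(z)=0$. Also $\nabla h(z)=0$, because $z$ minimizes $h$ on $B_1'$ and $\partial_dh=0$ at the points of $B_1'$ where $h>0$. By \eqref{e.AtC} we may apply \eqref{e.absorb} to $g=h$, and Poincar\'e's inequality gives $\|h\|\le C\|\nabla h\|$. We may then apply it to $g=\nabla h$, which gives $\|h\|\le C\|\nabla h-p\|$. Now \eqref{e.AtC} yields \eqref{e.goal}.

Otherwise the contact set is empty or is all of $B'_{1/4}$, and $h$ extends harmonically to $B_{1/4}$ by even or odd reflection. Each $\partial_jh$ is then even or odd in the last variable. If it is even, we apply the interior estimate to $\partial_jh-p_j$. If it is odd, we apply the interior estimate to $g=\partial_jh$, and then \eqref{e.absorb} with $z=0$ and $D=B^+_{1/4}$. This proves \eqref{e.goal}.
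\end{proof}

\end{document}
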